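\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\wh}{\widehat}
\newcommand{\BC}{{\rm BC}}
\newcommand{\tr}{{\rm tr}}

\title{Base change for Bernstein centers \\ along ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split group over a $p$-adic field $F$, and let $E/F$ be a cyclic extension with arbitrary ramification. We prove that the Fargues--Scholze spectral Bernstein center of $G(E)$ acts on stable twisted orbital integrals, and that it acts through the base change homomorphism. When $E/F$ is ramified of prime degree, the prime lying outside an explicit finite set, we prove the base change fundamental lemma for all blocks with supercuspidal parameter. In that case we also construct the base change of each representation in such a block, with its Shintani character identity.
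\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$, a cyclic extension $E/F$ of degree $r$, and a generator $\theta$ of ${\rm Gal}(E/F)$. The extension may be ramified, even wildly. Let $G$ be a quasi-split connected reductive group over $F$, and let $\mathcal N$ be Kottwitz's norm map \cite{Ko82}. Test functions $\phi$ on $G(E)$ and $f$ on $G(F)$ are {\em associated} if, for strongly regular $\gamma \in G(F)$,
$$
{\rm SO}_\gamma(f) = \begin{cases} {\rm SO}_{\delta\theta}(\phi) & \mbox{if $\gamma = \mathcal N\delta$,} \\ 0 & \mbox{if $\gamma$ is not a norm.} \end{cases}
$$

For unramified $G$ and $E/F$, Clozel \cite{Cl90} and Labesse \cite{Lab90} showed that every spherical function is associated to its base change. Haines extended this to centers of parahoric Hecke algebras \cite{H09} and to Bernstein centers of depth-zero principal series blocks \cite{H12}. Li \cite{Li} treated principal series blocks of positive depth, and Jiang \cite{Ji} proved the analogue of \cite{H12} over function fields.

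These theorems are instances of Haines' $\mathfrak Z$-transfer conjecture \cite{H14}. Thanks to Fargues and Scholze \cite{FS}, it can be stated without assuming the local Langlands correspondence. Let $\mathfrak Z(G)$ be the ring of invariant regular functions on the space of Langlands parameters for $G$. It maps to the Bernstein center of $G(F)$, and $z \in \mathfrak Z(G)$ acts on an irreducible representation $\pi$ by $z(\psi_\pi)$, where $\psi_\pi: W_F \to {}^LG$ is the semisimple Fargues--Scholze parameter. Restriction of parameters to $W_E$ defines the {\em base change homomorphism}
$$
b: \mathfrak Z(G_E) \rightarrow \mathfrak Z(G).
$$
The conjecture, extended to all cyclic $E/F$, says that for $z \in \mathfrak Z(G_E)$
\begin{equation} \label{conj}
\mbox{$\phi$, $f$ associated} \quad \Longrightarrow \quad \mbox{$z * \phi$, $b(z) * f$ associated.}
\end{equation}
For ${\rm GL}_n$ this follows from \cite{AC} and the known form of the correspondence. Our concern is with general groups and ramified extensions.

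If (\ref{conj}) holds, the stable twisted orbital integrals of $z*\phi$ depend only on those of $\phi$, and only on $b(z)$. Our first theorem proves both assertions, for all blocks and with no condition on $p$ or $E/F$.

\begin{thm} \label{thmA}
Let $z \in \mathfrak Z(G_E)$ and $\phi \in C^\infty_c(G(E))$. All stable twisted orbital integrals of $z * \phi$ vanish in each of the following cases:

\noindent {\rm (a)} all stable twisted orbital integrals of $\phi$ vanish;

\noindent {\rm (b)} $b(z) = 0$.
\end{thm}

A stable tempered virtual character $\Theta$ of $G(F)$ has a lift $\BC(\Theta) = \Theta \circ \mathcal N$, which is a linear combination of twisted characters of $G(E)$. The proof of Theorem \ref{thmA} gives a necessary condition and a sufficient condition for a representation to occur in a lift.

\begin{coro} \label{corA}
Let $\Pi$ be an irreducible $\theta$-stable representation of $G(E)$.

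\noindent {\rm (a)} If $\Pi$ occurs in some $\BC(\Theta)$, then $\psi_\Pi$ extends to a parameter $W_F \to {}^LG$.

\noindent {\rm (b)} If $G$ is semisimple and simply connected and $\psi_\Pi$ has trivial centralizer in $\wh G$, then the twisted character of $\Pi$ equals $\BC(\Theta)$ for some $\Theta$.
\end{coro}

Our second theorem proves (\ref{conj}) itself in a range of ramified cases. Call a parameter {\em supercuspidal} if it factors through no proper parabolic subgroup of the $L$-group. Let $A$ be the maximal split torus in the center of $G$. Let $n$ be the order of the group of automorphisms of the absolute root datum generated by the Weyl group and the Galois group.

\begin{thm} \label{thmB}
Suppose $E/F$ is ramified, of prime degree $\ell$ not dividing $2pn$.

\noindent {\rm (a)} If $z \in \mathfrak Z(G_E)$ is supported on the supercuspidal parameters, then {\rm (\ref{conj})} holds.

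\noindent {\rm (b)} Let $\pi$ be an irreducible representation of $G(F)$ with supercuspidal parameter, on which $A(F)$ acts by $\omega$. There is a unique $\theta$-stable supercuspidal representation $\Pi$ of $G(E)$ on which $A(E)$ acts by $\omega \circ N_{E/F}$ and whose twisted character, suitably normalized, satisfies
$$
\Theta_\Pi(\delta\theta) = \pm\, \Theta_\pi(\delta^\ell)
$$
for all elliptic strongly regular $\delta \in G(F)$, with a constant sign. We have $\psi_\Pi = \psi_\pi|_{W_E}$. Every irreducible $\theta$-stable $\Pi$ with supercuspidal parameter arises in this way.
\end{thm}

For $E_8$, for example, Theorem \ref{thmB} allows every prime $\ell \geq 11$ other than $p$. The prime $p$ is arbitrary, and no construction of supercuspidal representations is used.

These results fall short of the full conjecture. Theorem \ref{thmA} gives an action of $b(\mathfrak Z(G_E))$ on the stable orbital integrals of transfers. We identify this action with the Fargues--Scholze action for $G(F)$ only in the situation of Theorem \ref{thmB}.

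\medskip

For $r=1$, Theorem \ref{thmA}(a) is a theorem of Hansen \cite{Han}. The idea of extracting stable characters from Hecke operators and the fixed point formula of Hansen--Kaletha--Weinstein \cite{HKW} is due to Fu \cite{Fu}; see also Kazhdan--Varshavsky \cite{KV}. We apply the method of \cite{HKW} to the disconnected group ${\rm Res}_{E/F}G \rtimes \langle\theta\rangle$. Part (b) then comes from comparing the result with the spectral action.

Theorem \ref{thmB}(b) is a $p$-adic analogue of the Glauberman correspondence \cite{Gl}. Its proof uses Tate cohomology as in Treumann--Venkatesh \cite{TV}, together with Feng's theorem \cite{Fe} on the parameters of Tate cohomology. Cotner \cite{Co} and Cotner--Feng \cite{CF} have used these tools to study base change of sufficiently large prime degree. Here we compare Tate cohomology with twisted characters, under an explicit condition on the degree.

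The paper is arranged as follows. Section \ref{not_sec} fixes notation, and section \ref{BC_sec} collects the results we quote. In section \ref{Hecke_sec} we define twisted Hecke operators and compute their effect on characters. Theorem \ref{thmA} and Corollary \ref{corA} are proved in section \ref{A_sec}. Section \ref{red_sec} contains the reductions needed for Theorem \ref{thmB}, which is proved in section \ref{B_sec}.

\section{Further notation} \label{not_sec}

Write $\Gamma = {\rm Gal}(\bar F/F)$, and let $q$ be the order of the residue field of $F$. Put $R = {\rm Res}_{E/F}G_E$ and $R^+ = R \rtimes \langle\theta\rangle$. Then $R(F) = G(E)$ and $R_{\bar F} = G_{\bar F}^r$. Dually $\wh R = \wh G^r$ and $\wh R^+ = \wh R \rtimes \langle\theta\rangle$, where $\theta$ permutes the factors cyclically. This action commutes with $W_F$, so $\wh R^+$ acts on parameters $W_F \to {}^LR$. We identify these with parameters for $G_E$ by Shapiro's lemma.

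An irreducible $\theta$-stable representation $\Pi$ of $R(F)$ extends to $R^+(F)$, uniquely up to a character of $\langle\theta\rangle$. The character of an extension on the coset $R(F)\theta$ is the {\em twisted character} $\Theta_\Pi$. It is a locally integrable function \cite{Cl87}. A {\em virtual twisted character} is a finite complex linear combination of the $\Theta_\Pi$.

All orbital integrals are taken at strongly regular elements. If $\mathcal N\delta = \gamma$ is strongly regular, the centralizer $T$ of $\delta\theta$ in $R$ is a torus isomorphic to $G_\gamma$. We call $\delta\theta$ {\em elliptic} if moreover $T/A$ is anisotropic. The $R(F)$-classes in the stable class of $\delta\theta$ are indexed by
$$
\mathcal D(T) = \ker[H^1(F,T) \to H^1(F,R)].
$$
Let $Z_1$ be the image of $Z(\wh R)^\Gamma$ under the product map $Z(\wh G)^r \to Z(\wh G)$, and put $\wh G_1 = \wh G/Z_1$. For elliptic $T$, Kottwitz's description of isocrystals \cite{Ko85} gives
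\begin{equation} \label{D(T)}
\mathcal D(T) = \ker[X_*(T)_\Gamma \to \pi_1(R)_\Gamma], \qquad {\rm Hom}(\mathcal D(T), \mathbb C^\times) = \wh T^\Gamma/Z_1.
\end{equation}
Thus a character $\kappa$ of $\mathcal D(T)$ determines a semisimple class in $\wh G_1$, which is trivial only if $\kappa = 1$.

For a compact open subgroup $K$ we write $e_K$ for the projector onto $K$-invariants. A representation over $\Ql$ is {\em integral} if it preserves an admissible lattice.

\section{Bernstein center and base change homomorphism} \label{BC_sec}

\subsection{Review of Fargues--Scholze parameters}

The parameter $\psi_\pi$ is defined using a prime $\ell \neq p$ and an isomorphism $\mathbb C \cong \Ql$, and is independent of these choices \cite{Sch}. It is compatible with twisting by characters, with central characters, with normalized parabolic induction, and with Weil restriction (\cite{FS}, Theorem I.9.6). In particular, a representation with supercuspidal parameter is supercuspidal.

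The construction also works integrally. If $\pi$ is integral, then $\psi_\pi$ is the semisimplification of a parameter defined over $\Zl$. Its semisimple reduction $\overline{\psi}_\pi$ is the parameter of every constituent of the reduction $\overline{\pi}$.

Grouping constituents by parameter, we write a virtual twisted character as $\Xi = \sum_\psi \Xi_\psi$. Then
\begin{equation} \label{z_action}
\Xi(z * \phi) = \sum_\psi z(\psi)\, \Xi_\psi(\phi).
\end{equation}

\subsection{Parameters which extend to $W_F$}

For a semisimple parameter $\psi$ of $R$, let $S^+_\psi$ be its centralizer in $\wh R^+$, a reductive group. Put $\widetilde S_\psi = S^+_\psi \cap \wh R\theta$. For $s \in \wh R\theta$ the $r$ components of $s^r \in \wh G^r$ are conjugate; call the first one $Ns$. Let $\Sigma_\psi$ be the image of $N(\widetilde S_\psi)$ in the variety $\wh G_1/\!/\wh G_1$ of semisimple classes.

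\begin{lemma} \label{extend}
The set $\Sigma_\psi$ is Zariski closed. If $1 \in \Sigma_\psi$, then $\psi$, viewed as a parameter for $G_E$, extends to $W_F$.
\end{lemma}

\begin{proof}
The semisimple elements in a component of $\widetilde S_\psi$ are conjugate to elements of a coset $s_0S_0$, where $s_0$ is semisimple and $S_0$ is a torus commuting with $s_0$. The set $N(s_0S_0)$ is a coset of a subtorus in a maximal torus of $\wh G$, so its image is closed.

Suppose $1 \in \Sigma_\psi$. Then there is a semisimple $s \in \widetilde S_\psi$ with $Ns \in Z_1$. Multiplying $s$ by an element of $Z(\wh R)^\Gamma$, we may assume $Ns = 1$. Such an $s$ is $\wh R$-conjugate to $\theta$, whose centralizer in ${}^LR$ is the diagonal copy of ${}^LG$. So $\psi$ is conjugate to the diagonal image of some $\psi': W_F \to {}^LG$. Under Shapiro's lemma this image corresponds to $\psi'|_{W_E}$.
\end{proof}

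\subsection{Lifts of stable characters}

Every $\phi$ has an associated function $f$ \cite{Lab99}. For a stable distribution $\Theta$ on $G(F)$ we set $\BC(\Theta)(\phi) = \Theta(f)$. By descent of orbital integrals, $\BC$ commutes with parabolic induction $i^G_M$ from $F$-Levi subgroups.

Let $D_{\rm ell}(G)$ and $D_{\rm ell}(R\theta)$ be the spaces of elliptic tempered virtual characters of \cite{Ar93} and \cite{MW18}. They have bases consisting of traces of regular (twisted) $R$-group operators on representations induced from discrete series. Hence they are stable under $\Xi \mapsto \Xi_\psi$. Restriction to the elliptic set is injective on these spaces.

\begin{prop} \label{quoted}
{\rm (i) (Arthur \cite{Ar96})} The stable tempered virtual characters of $G(F)$ are spanned by the $i^G_M\Theta_M$ with $\Theta_M \in D_{\rm ell}(M)$ stable. A function annihilated by all of them has vanishing stable orbital integrals.

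\noindent {\rm (ii) (M\oe glin--Waldspurger \cite{MW16}, I.4 and XI)} The map $\BC$ sends the stable elements of $D_{\rm ell}(G)$ onto the elements of $D_{\rm ell}(R\theta)$ which are constant on elliptic stable classes. We have $\BC(\Theta)(\delta\theta) = \Theta(\mathcal N\delta)$.
\end{prop}

Part (ii) describes the summand indexed by $G$ in the endoscopic decomposition of $D_{\rm ell}(R\theta)$.

\begin{lemma} \label{null}
If a virtual twisted character $\Xi$ vanishes on the elliptic set, so does each $\Xi_\psi$.
\end{lemma}

\begin{proof}
Let $\phi$ be supported on the elliptic set, and let $z \in \mathfrak Z(G_E)$. A twisted character induced from an irreducible representation of a proper Levi subgroup $M(E)$ kills $\phi$. It also kills $z*\phi$, since $z$ acts on the induced representation by a scalar. By the density theorem \cite{KR} for $M(E)$ and descent, the non-elliptic twisted orbital integrals of $z*\phi$ vanish. The Weyl integration formula gives $\Xi(z*\phi) = 0$. Now use (\ref{z_action}) and the fact that $\mathfrak Z(G_E)$ separates semisimple parameters.
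\end{proof}

\section{Twisted Hecke operators} \label{Hecke_sec}

\subsection{Definition}

In this section and the next, $\ell \neq p$ is an auxiliary prime and we identify $\mathbb C$ with $\Ql$.

\begin{lemma} \label{choose_ell}
Given finitely many irreducible representations of $R(F)$, we can choose $\ell$ and the isomorphism $\mathbb C \cong \Ql$ so that all of them are integral.
\end{lemma}

\begin{proof}
Choose a pro-$p$ open subgroup $K$ which has invariants in each representation and whose Hecke algebra over $\mathbb Z[1/p]$ is finitely generated (\cite{Vi}, II.2). The matrix entries of the generators on these spaces of invariants generate a finitely generated subring of $\mathbb C$. It embeds in $\mathbb Z_\ell$ for infinitely many $\ell$ \cite{Ca}. Extend such an embedding to an isomorphism $\mathbb C \cong \Ql$. The $K$-bi-invariant matrix coefficients are then bounded, so the representations are integral.
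\end{proof}

Let $C$ be the completion of $\bar F$, and work over $S = {\rm Spd}\, C$. Let $i: [S/R(F)] \to {\rm Bun}_R$ be the open stratum of trivial bundles. The automorphism $\theta$ acts on ${\rm Bun}_R$ and on the Hecke stack. By functoriality of the Satake equivalence, a representation $W$ of $\wh R^+$ gives a $\theta$-equivariant Satake sheaf, and so a $\theta$-equivariant Hecke operator $T_W$.

Let $\Pi$ be irreducible and $\theta$-stable, extended to $R^+(F)$. By \cite{FS}, Chapter IX, the complex $i^*T_Wi_!\Pi$ has cohomology of finite length, and all its constituents have parameter $\psi_\Pi$. The group $R^+(F)$ acts on this cohomology. Let $t_W\Theta_\Pi$ be the alternating sum of the characters on the coset $R(F)\theta$. Extending linearly, we get an operator $t_W$ on virtual twisted characters, additive in $W$, with
\begin{equation} \label{t_psi}
(t_W\Xi)_\psi = t_W(\Xi_\psi).
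\end{equation}

For an irreducible representation $V$ of $\wh G_1$, let $W_V = V^{\boxtimes r}$, with $\theta$ permuting the factors. Then $\tr(s \,|\, W_V) = \tr(Ns \,|\, V)$ for $s \in \wh R\theta$. A regular class function $h$ on $\wh G_1$ is a linear combination $\sum c_V \tr_V$ of irreducible characters, and we set $t_h = \sum c_V\, t_{W_V}$.

\subsection{Dependence on the centralizer}

\begin{prop} \label{spectral}
If $h$ vanishes on $\Sigma_\psi$, then $t_h\Xi_\psi = 0$ for every $\Xi$.
\end{prop}

\begin{proof}
We may assume $\Xi_\psi = \Theta_\Pi$. Put $\mathcal F = i_!\Pi$. We first show that $t_{W_1}\Theta_\Pi = t_{W_2}\Theta_\Pi$ whenever $W_1$ and $W_2$ are isomorphic as representations of $S^+_\psi$.

Let $Y$ be a $\theta$-stable finite union of components of $Z^1(W_F,\wh R)$ containing $\psi$. It is affine, and the $\wh R^+$-orbit of $\psi$ is closed. Since $\wh R^+$ is reductive, evaluation at $\psi$ is a surjection
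$$
(\mathcal O(Y) \otimes {\rm Hom}(W_1,W_2))^{\wh R^+} \longrightarrow {\rm Hom}_{S^+_\psi}(W_1,W_2).
$$
Lift an isomorphism and its inverse to equivariant maps $m$ and $m'$ between $W_1 \otimes \mathcal O_Y$ and $W_2 \otimes \mathcal O_Y$.

The spectral action (\cite{FS}, Theorem X.1.1) is an action of the perfect complexes on $Z^1(W_F,\wh R)/\wh R$ in which $W \otimes \mathcal O$ acts by $T_W$ and invariant functions act through the center. It turns $m$ and $m'$ into morphisms between $T_{W_1}\mathcal F$ and $T_{W_2}\mathcal F$. The action is determined by the Hecke operators, so it is compatible with $\theta$ by transport of structure. As $m$ and $m'$ are $\theta$-invariant, these morphisms commute with $\theta$.

The endomorphism $u = m'm - 1$ vanishes at $\psi$. The non-leading coefficients of its characteristic polynomial are therefore invariant functions vanishing at $\psi$. They act by zero on $\mathcal F$, hence on $T_{W_1}\mathcal F$. By the Cayley--Hamilton theorem $u$ acts nilpotently, and the same holds for $mm'-1$. So $m$ induces an isomorphism, which proves the claim.

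It follows that $t_W\Theta_\Pi = 0$ for any linear combination $W$ of representations whose character vanishes on $S^+_\psi$. Now take $W = \sum c_VW_V$, whose character vanishes on $\widetilde S_\psi$. Form $W' = r^{-1}\sum_\eta \eta(\theta)^{-1}\, W \otimes \eta$, where $\eta$ runs over the characters of $\langle\theta\rangle$. Then $t_{W'} = t_W = t_h$, and the character of $W'$ vanishes on all of $S^+_\psi$.
\end{proof}

\subsection{Characteristic classes}

We recall what we need from \cite{HKW}. The coefficients form a finite ring $\Lambda$ killed by a power of $\ell$. For the v-stacks $\mathcal X$ over $S$ considered below, a universally locally acyclic (ULA) complex $\mathcal A$ has a characteristic class ${\rm cc}(\mathcal A)$. This is a section of the dualizing complex of the inertia stack ${\rm In}(\mathcal X)$.

\smallskip

\noindent (C1) The class ${\rm cc}$ commutes with restriction to open substacks and with proper pushforward (\S4.3).

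\noindent (C2) For a locally pro-$p$ group $H$ and an admissible complex $L$ on $[S/H]$, the class ${\rm cc}(L)$ is the trace distribution of $L$ (\S4.4).

\noindent (C3) There is a K\"unneth formula for fiber products over a stack which is cohomologically smooth with cohomologically smooth diagonal (\S4.5). We use it as in \S4.6 and \S6.4. Let $H$ map to a cohomologically smooth group $\mathcal G$ acting on a proper diamond $X'$, and let $\mathcal S'$ be a $\mathcal G$-equivariant ULA complex on $X'$. Restrict to an invariant open subset of $\mathcal G$ over which the fixed point locus is finite \'etale. There the class of $L \otimes \mathcal S'$ on
$$
[X'/H] = [S/H] \times_{[S/\mathcal G]} [X'/\mathcal G]
$$
is the pullback of ${\rm cc}(L)$, multiplied by the local term of $\mathcal S'$ at the fixed point.

\noindent (C4) The fixed points of a strongly regular element of $G$ on a Schubert variety in ${\rm Gr}_G$ are indexed by cocharacters $\lambda$ of its centralizer, and form a finite \'etale cover of the strongly regular locus. The local term of the Satake sheaf $\mathcal S_V$ at $\lambda$ is $(-1)^{\langle 2\rho,\lambda\rangle}\,{\rm rank}\, V[\lambda]$ (\S5).

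\smallskip

Statements (C1)--(C3) involve no connectedness hypothesis. We use (C4) only for the connected group $G$.

\subsection{Traces of twisted Hecke operators}

Let $\delta\theta$ be elliptic, with centralizer $T$. By (\ref{D(T)}), a weight $\lambda \in X_*(T)$ of a representation of $\wh G_1$ has class $[\lambda] \in \mathcal D(T)$. Let $\delta_\lambda\theta$ be a stable conjugate of $\delta\theta$ with invariant $\epsilon[\lambda]$. Here $\epsilon = \pm1$ is a universal sign fixed by the conventions for modifications, whose value will not matter.

\begin{prop} \label{fixed}
Let $\Pi$ be irreducible, $\theta$-stable and integral, and let $V$ be an irreducible representation of $\wh G_1$. For elliptic $\delta\theta$,
$$
(t_{W_V}\Theta_\Pi)(\delta\theta) = \sum_{\lambda \in X_*(T)} \dim V[\lambda] \; \Theta_\Pi(\delta_\lambda\theta).
$$
\end{prop}

\begin{proof}
Put $H = R^+(F)$, and let $U \subset R(F)\theta$ be the open set of elliptic elements. Choose lattices in $\Pi$ and $V$, the first stable under $H$. Hecke operators commute with reduction of coefficients, so it suffices to prove the identity modulo each power of $\ell$, as an identity of distributions on $U$. Let $L$ be the reduction of the lattice in $\Pi$.

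\smallskip

(1) {\em The kernel.} Let $d \in \{0,1\}$ be the common parity of $\langle 2\rho,\lambda\rangle$ for the weights $\lambda$ of $V$. On ${\rm Gr}_R = {\rm Gr}_G^r$ put $\mathcal S = (\mathcal S_V[d])^{\boxtimes r}$, with $\theta$ permuting the factors. Its cohomology is $V^{\otimes r}$, with each factor in even degrees, so $\theta$ acts on it by the permutation without signs. The element $2\rho_R(-1) \in Z(\wh R)^\Gamma$ acts on $W_V$ by $(-1)^{rd}$. It also acts trivially, because $V$ is trivial on $Z_1$. So $rd$ is even, and $\mathcal S$ is an even shift of the equivariant Satake sheaf of $W_V$.

Let $X \subset {\rm Gr}_R$ be the Schubert variety of the corresponding modifications of the trivial bundle, and let $\beta: X \to {\rm Bun}_R$ be the Beauville--Laszlo map. The complex $\mathcal A = \beta^*i_!L \otimes \mathcal S$ descends to $[X/H]$. It is ULA, since this may be checked on the finite \'etale cover $[X/R(F)]$, which is the case treated in \cite{HKW}, \S6.4. By (C1) and (C2), the distribution $t_{W_V}\Theta_\Pi$ is the pushforward of ${\rm cc}(\mathcal A)$ to ${\rm In}[S/H]$.

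\smallskip

(2) {\em The fixed points.} Over $\bar F$ the element $\delta\theta \in U$ is conjugate to $(\gamma,1,\dots,1)\theta$, where $\gamma = \mathcal N\delta$. The fixed points of the latter on ${\rm Gr}_G^r$ are the diagonal points fixed by $\gamma$. By (C4), they are indexed by elements $\lambda \in X_*(T)$, and the fixed point locus is finite \'etale over the strongly regular part of the coset of $\theta$.

The bundle $\mathcal E_\lambda$ at the point $\lambda$ is induced from a $T$-bundle of class $\epsilon[\lambda]$. Its Newton cocharacter factors through $A$, so it is basic. Its Kottwitz invariant vanishes because $[\lambda] \in \mathcal D(T)$. Hence $\mathcal E_\lambda$ is trivial. In a trivialization, $\delta\theta$ acts on $\mathcal E_\lambda$ by an element of $R(F)\theta$. The $T$-bundle above is the torsor of isomorphisms carrying $\delta\theta$ to this element, which is therefore conjugate to $\delta_\lambda\theta$.

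\smallskip

(3) {\em The local terms.} By (2) and (C1) we may restrict to the open substack $\mathcal X^1 \subset [X/H]$ where both bundles are geometrically trivial. Exchanging the two bundles realizes $\mathcal X^1$ as an open substack of $[X'/H]$, where $X'$ is the dual Schubert variety. In this presentation $\mathcal A$ is $L \otimes \mathcal S'$, where $\mathcal S'$ is the transpose of $\mathcal S$. Apply (C3) with $\mathcal G = L^+_mR \rtimes \langle\theta\rangle$, where $L^+_mR$ is a sufficiently deep truncation of the positive loop group. We find that ${\rm cc}(\mathcal A)$ is the pullback of the distribution $\Theta_\Pi$ by $(\delta\theta,\lambda) \mapsto \delta_\lambda\theta$, multiplied by a local term of $\mathcal S'$.

Local terms are traces in the symmetric monoidal 2-category of cohomological correspondences, and they are invariant under conjugation. If $g$ is an endomorphism of a dualizable object, the trace of $g \otimes 1 \otimes \cdots \otimes 1$ composed with the cyclic permutation is the trace of $g$. So the local term of $(\gamma,1,\dots,1)\theta$ on the $r$-fold product is that of $\gamma$ on one factor. By (C4) and our choice of $d$, it equals $\dim V[\lambda]$.

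\smallskip

(4) {\em The measures.} A neighborhood of $\delta\theta$ in $T(F)\delta\theta$ is a slice for conjugation on $U$. The correspondence of (2) sends $t\delta\theta$ to $t'\delta_\lambda\theta$, where $t \mapsto t'$ is the isomorphism of centralizers given by stable conjugacy. It likewise identifies the centralizers in $H$. Haar measure on $H$ descends to Haar measure on the slice multiplied by
$$
|\det(1 - {\rm Ad}(t\delta\theta) \,;\, {\rm Lie}\,R/{\rm Lie}\,T)|_F.
$$
This Jacobian is invariant under stable conjugacy, so the two measures agree. Hence the pushforward in (1) is the distribution given by the function on the right hand side of the proposition.
\end{proof}

\section{Proof of Theorem \ref{thmA}} \label{A_sec}

\subsection{The elliptic case}

Restrict a virtual twisted character $\Xi$ to the stable class of an elliptic element $\delta\theta$. This gives a function on $\mathcal D(T)$. Let $\Xi^\kappa(\delta\theta)$ be its Fourier coefficient at $\kappa$.

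\begin{prop} \label{elliptic}
{\rm (i)} If $\Xi$ is constant on elliptic stable classes, so is each $\Xi_\psi$.

\noindent {\rm (ii)} If $\Xi_\psi^\kappa(\delta\theta) \neq 0$, then the class of $\kappa^\epsilon$ belongs to $\Sigma_\psi$.
\end{prop}

\begin{proof}
The assertions do not depend on $\ell$, so by Lemma \ref{choose_ell} we may assume that the constituents of $\Xi$ are integral. Proposition \ref{fixed} then gives
\begin{equation} \label{multiplier}
(t_h\Xi_\psi)^\kappa(\delta\theta) = h(\kappa^\epsilon)\, \Xi_\psi^\kappa(\delta\theta).
\end{equation}
If $\kappa^\epsilon$ lies outside the closed set $\Sigma_\psi$, choose $h$ vanishing on $\Sigma_\psi$ but not at $\kappa^\epsilon$. Then (ii) follows from Proposition \ref{spectral}.

There are finitely many stable classes of elliptic tori. So we can choose $h$ with $h(1) = 1$ and $h(\kappa) = 0$ for every $T$ and every $\kappa \neq 1$. By (\ref{multiplier}), $t_h$ then averages over elliptic stable classes. Under the hypothesis of (i), $t_h\Xi - \Xi$ vanishes on the elliptic set. By (\ref{t_psi}) and Lemma \ref{null}, so does $t_h\Xi_\psi - \Xi_\psi$. This proves (i).
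\end{proof}

\subsection{Descent and end of proof}

Let $M$ be an $F$-Levi subgroup, let $\Theta_M \in D_{\rm ell}(M)$ be stable, and put $\Xi = \BC(\Theta_M)$. Apply the preceding results to $M$. Each $\Xi_\psi$ is elliptic tempered and is constant on elliptic stable classes. By Proposition \ref{quoted}(ii), it has the form $\BC(\Theta_{M,\psi})$ with $\Theta_{M,\psi}$ stable. If $\Xi_\psi \neq 0$, then it is non-zero on the elliptic set, so one of its coefficients with $\kappa = 1$ is non-zero. By Proposition \ref{elliptic}(ii) and Lemma \ref{extend}, $\psi$ extends to a parameter $\psi': W_F \to {}^LM$.

Now induce to $G$. Since parameters are compatible with induction, we get
\begin{equation} \label{final}
\BC(i^G_M\Theta_M)(z*\phi) = \sum_\psi b(z)(\psi') \; \BC(i^G_M\Theta_{M,\psi})(\phi),
\end{equation}
where the sum is over the $\psi$ with $\Xi_\psi \neq 0$. The right hand side vanishes in both cases (a) and (b) of the theorem. By Proposition \ref{quoted}(i), a function associated to $z*\phi$ has vanishing stable orbital integrals. This proves Theorem \ref{thmA}, and the argument has also proved Corollary \ref{corA}(a).

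In Corollary \ref{corA}(b), the parameter $\psi = \psi_\Pi$ is supercuspidal. So $\Pi$ is supercuspidal and $\Theta_\Pi \in D_{\rm ell}(R\theta)$. Every $s \in \widetilde S_\psi$ has $s^r = 1$, so $\Sigma_\psi \subset \{1\}$. By Proposition \ref{elliptic}(ii), $\Theta_\Pi$ is constant on elliptic stable classes, and Proposition \ref{quoted}(ii) applies. \qed

\section{Reductions for tame extensions} \label{red_sec}

From now on $E/F$ is ramified of prime degree $\ell \nmid 2pn$, and we identify $\mathbb C$ with $\Ql$ for this $\ell$. Since $E/F$ is Galois and tamely ramified, $q \equiv 1 \pmod \ell$.

\subsection{Central characters and tori}

The isogeny from $A$ to the maximal split quotient torus of $G$ has kernel killed by $n$. So after twisting by a character of $G(F)$, any character $\omega$ of $A(F)$ becomes of finite order prime to $\ell$. All our assertions are compatible with such twists. We therefore fix such an $\omega$, and consider only representations of $G(F)$ and $G(E)$ on which $A(F)$ and $A(E)$ act by $\omega$ and $\omega \circ N_{E/F}$, together with their Galois conjugates.

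Put $\mathsf G = G(F)/\ker\omega$. An element of $\mathsf G$ is {\em $\ell$-regular} if it lies in a compact subgroup of pro-order prime to $\ell$.

\begin{lemma} \label{tori}
Let $T \subset G$ be a maximal $F$-torus, with split part $A_T$. Then $T(F)/A_T(F)$ has pro-order prime to $\ell$. In particular, elliptic elements of $\mathsf G$ are $\ell$-regular.
\end{lemma}

\begin{proof}
The torus $T' = T/A_T$ is anisotropic and splits over an extension of degree dividing $n$. The quotient of $T'(F)$ by its parahoric subgroup is torsion in the inertia coinvariants of $X_*(T')$, so it is killed by $n$. The parahoric subgroup is an extension of a group of order $|\det(q - \sigma)|$ by a pro-$p$ group. Here $\sigma$ is Frobenius acting on the inertia invariants of $X_*(T')$. Modulo $\ell$ this determinant equals $\det(1-\sigma)$, which divides a power of $n$.
\end{proof}

\subsection{The elliptic pairings}

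Recall the inner products on $D_{\rm ell}(G)$ and $D_{\rm ell}(R\theta)$ for our central characters. They are integrals over the elliptic classes of $G(F)/A(F)$, resp.\ of $(G(E)/A(E))\theta$, for the Weyl measure in which centralizers have volume $1$. In both cases the following hold \cite{Ar93, MW18}: characters with different cuspidal supports are orthogonal, irreducible supercuspidal characters have norm $1$, and $D_{\rm ell}$ is dense in the space of square-integrable functions.

\begin{lemma} \label{classes}
The map $\delta \mapsto \delta\theta$ is a measure-preserving bijection between these two sets of elliptic classes.
\end{lemma}

\begin{proof}
Replacing $G$ by $G/A$, assume $A = 1$. Let $T$ be elliptic. By Lemma \ref{tori}, the norm $\delta \mapsto \delta^\ell$ is an automorphism of $T(F)$ preserving strong regularity and the absolute value of the Weyl discriminant $D$. So the map is bijective on stable classes.

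The classes within a stable class are indexed by the kernels of the maps from $H^1(F,T)$ to $\pi_1(G)_\Gamma$ and to $\pi_1(R)_\Gamma$. The composite $\pi_1(G)_\Gamma \to \pi_1(R)_\Gamma \to \pi_1(G)_\Gamma$ is multiplication by $\ell$, and $H^1(F,T)$ is killed by $n$. So the two kernels coincide. Finally, both centralizers are $T(F)$, and the twisted Jacobian is $|\ell|_F^{\dim T}\,|D(\delta^\ell)|_F = |D(\delta)|_F$.
\end{proof}

For irreducible $\pi$ and irreducible $\theta$-stable $\Pi$, set
\begin{equation} \label{pairing}
(\Pi,\pi) = \int \Theta_\Pi(\delta\theta)\, \overline{\Theta_\pi(\delta^\ell)}\, d\delta,
\end{equation}
the integral being over the elliptic classes of $G(F)/A(F)$.

\begin{lemma} \label{integral}
The constituents of elements of $D_{\rm ell}(G)$ and $D_{\rm ell}(R\theta)$ with our central characters are integral.
\end{lemma}

\begin{proof}
They occur in representations induced from a discrete series $\pi_M$ which is fixed by a (twisted) Weyl element having no non-zero fixed vector on $\mathfrak a_M/\mathfrak a_G$. The central character of $\pi_M$ therefore has finite order. A discrete series of a semisimple $p$-adic group occurs in the functions on the quotient by some cocompact lattice \cite{BH, Sau}, and so is integral. Hence $\pi_M$ is integral on a subgroup of finite index, and thus on the whole Levi subgroup. Induction preserves integrality.
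\end{proof}

\subsection{Projectivity of cuspidal modules}

Let $\mathcal O$ be the ring of integers in a sufficiently large finite extension of $W(\overline{\mathbb F}_\ell)[1/\ell]$, with residue field $k = \overline{\mathbb F}_\ell$. Call an admissible representation of $\mathsf G$ {\em cuspidal} if, for each pro-$p$ open subgroup $K$, the operator $e_Kge_K$ vanishes for $g$ outside a compact set.

\begin{lemma} \label{projective}
Let $V$ be a cuspidal representation of $\mathsf G$, over $k$ or on a lattice over $\mathcal O$. Let $J \subset \mathsf G$ be a compact open subgroup and $K \subset J$ a normal pro-$p$ open subgroup. Then $V^K$ is a projective module for $J/K$.
\end{lemma}

\begin{proof}
Shrinking $K$ replaces $V^K$ by a module containing it as a summand, so we may assume $K$ is small. Let $Q_0$ be a Sylow $\ell$-subgroup of $J$. By Higman's criterion and transitivity of traces, it is enough to show the following: for every non-trivial $Q \subset Q_0$, the identity of $V^K$ is a sum of relative traces from proper subgroups of $Q$.

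Choose $a \neq 1$ in the center of $Q$, and lift it to a maximal $F$-torus $T$. By Lemma \ref{tori}, $a \in A_T(F)$, and $a \notin A(F)$ because $\omega$ has order prime to $\ell$. Let $\Phi_a$ be the set of roots trivial on $a$, and let $Z \subset A_T$ be their common kernel. The torsion of $X^*(T)/\mathbb Z\Phi_a$ involves only primes dividing the order of the Weyl group. Since $\Gamma$ acts through a group of order prime to $\ell$, the group $X^*(Z)$ has no $\ell$-torsion either. Hence $a \in Z^\circ$, and $Z^\circ$ is a split torus strictly larger than $A$.

The component group of the centralizer of $a$ in $G/A$ is a subquotient of the Weyl group. So $Q$ lies in the identity component, and so does the fixed group $K^Q$ when $K$ is small. Both therefore commute with $Z^\circ(F)$.

Choose $t \in Z^\circ(F)$ with $e_Kte_K = 0$ on $V$, and put $K_t = tKt^{-1}$ and $K_1 = K \cap K_t$. These groups are normalized by $Q$, and $K^Q = K_t^Q = K_1^Q$. By coprime action, $Q$ fixes only the trivial coset in $K/K_1$, and $[K:K_1] \equiv 1 \pmod \ell$. Let $I \subset {\rm End}_Q(V^{K_1})$ be the ideal of sums of proper relative traces; it contains $\ell$. The formula
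$$
e_K = [K:K_1]^{-1} \sum_{x \in K/K_1} e_{K_1}xe_{K_1}
$$
shows that $e_K \equiv 1 \pmod I$. In the same way $e_{K_t} \equiv 1$. But $e_Ke_{K_t} = 0$, so $1 \in I$. The same then holds for the summand $V^K$.
\end{proof}

\subsection{Rigidity of supercuspidal parameters}

\begin{lemma} \label{rigid}
Let $\pi$ and $\Pi$ be integral, and suppose that $\overline{\psi}_\Pi$ is the semisimplification of $\overline{\psi}_\pi|_{W_E}$. If one of $\psi_\pi$, $\psi_\Pi$ is supercuspidal, then both are, and $\psi_\Pi = \psi_\pi|_{W_E}$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the kernel of the maximal pro-$\ell$ quotient of $\Gamma$. It fixes $E$, and it has pro-order prime to $\ell$ because $q \equiv 1 \pmod \ell$. Let $\mathfrak g'$ be the Lie algebra of the kernel of $\wh G \to \wh A$. We use the minimal finite Galois form of ${}^LG$.

Let $\psi$ be the parameter assumed supercuspidal. Its projection to $\wh A$ has finite order, so $\psi$ has finite image and extends to the Galois group. We claim that $\psi(\Gamma')$ has no invariants in $\mathfrak g'$. Write the image as $\psi(\Gamma') \rtimes Q$, where $Q \subset \wh G$ is an $\ell$-group. Let $\wh C$ be the connected centralizer of $\psi(\Gamma')$ in $\wh G$. The nilpotent group $Q$ normalizes a maximal torus of $\wh C$ (\cite{SpSt}, II.5.16). It acts on this torus through a subquotient of the Weyl group, hence trivially. So the torus centralizes $\psi$, and it is central because $\psi$ is supercuspidal. Thus $\wh C = Z(\wh G)^{\Gamma,\circ}$, which proves the claim.

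Let $\psi_1$ and $\psi_2$ be parameters of $W_E$ over $\mathcal O$ with semisimplifications $\psi_\Pi$ and $\psi_\pi|_{W_E}$. The $\Gamma'$-invariants in $\mathfrak g'$ have the same dimension before and after reduction or semisimplification, so they vanish for both $\psi_j$ and for both reductions. If a parameter factors through a proper parabolic subgroup, its semisimplification commutes with a non-trivial torus in $\ker(\wh G \to \wh A)$, and so has invariants in $\mathfrak g'$. Hence the $\psi_j$ and their reductions are supercuspidal, and so is $\psi_\pi$.

In particular the two reductions are semisimple, so they are conjugate, and we may assume they are equal. We have $H^1(W_E,\mathfrak g'_k) = 0$, because $\Gamma'$ has pro-order prime to $\ell$ and no invariants. The lifts $\psi_1$ and $\psi_2$ have the same projection to $\wh A$, namely the parameter of $\omega \circ N_{E/F}$. By successive approximation they are conjugate.
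\end{proof}

\section{Proof of Theorem \ref{thmB}} \label{B_sec}

\subsection{Twisted traces and Tate cohomology}

Let $\Pi$ be irreducible, $\theta$-stable and integral. Choose an $R^+(F)$-stable $\mathcal O$-lattice $L$ in it. Let
$$
\mathbf T = \wh H^0(\langle\theta\rangle, L \otimes k) \oplus \wh H^1(\langle\theta\rangle, L \otimes k),
$$
a smooth representation of $\mathsf G$ over $k$.

Let $K' \subset G(E)$ be a $\theta$-stable pro-$p$ open subgroup, and put $K = K' \cap G(F)$. In the average defining $e_{K'}$, the free $\theta$-orbits contribute norms, which act by zero on $\mathbf T$. So $e_{K'}$ acts on $\mathbf T$ as $e_K$ (cf. \cite{TV}). It follows that $\mathbf T^K$ is the Tate cohomology of $L^{K'} \otimes k$. It also follows that $\mathbf T$ is cuspidal if $\Pi$ is supercuspidal.

\begin{lemma} \label{descent}
Suppose $j \in \mathsf G$ is $\ell$-regular and normalizes $K'$. Give $K$ volume $1$. Then
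$$
\tr(j\theta \,|\, \Pi^{K'}) = \int_K \Theta_\Pi(xj\theta)\, dx.
$$
\end{lemma}

\begin{proof}
The left hand side is the average of $\Theta_\Pi$ over $K'j\theta$. In any finite quotient, the $\ell$-part of an element of this coset is conjugate to $\theta$ by an element of $K'$, unique modulo $K$. The elements with $\ell$-part equal to $\theta$ form the coset $Kj\theta$. So the map $K' \times K \to K'j\theta$ given by $(y,x) \mapsto y\,xj\theta\,y^{-1}$ carries Haar measure to Haar measure. Now apply Fubini's theorem.
\end{proof}

The next lemma is a form of Brauer's generalized decomposition numbers. The argument with idempotents follows Puig \cite{Pu}.

\begin{lemma} \label{decomp}
Fix a $\theta$-stable pro-$p$ open subgroup $K'_0 \subset G(E)$. There are finitely many irreducible subquotients $\tau$ of $\mathbf T$, and scalars $d_\tau$, such that
$$
\tr(j\theta \,|\, \Pi^{K'}) = \sum_\tau d_\tau \; {\rm br}(j \,|\, \tau^K)
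$$
for all $K' \supset K'_0$ and $j$ as in Lemma \ref{descent}. Here ${\rm br}$ denotes the Brauer character.
\end{lemma}

\begin{proof}
Put $K_0 = K'_0 \cap G(F)$ and $L_0 = L^{K'_0}$. Let $B$ be the algebra of those $\mathcal O[\theta]$-endomorphisms of $L_0$ which act on $\mathbf T^{K_0}$ like some element of the Hecke algebra of $(G(F),K_0)$. It is finite over $\mathcal O$, and it contains $e_{K'_0}ge_{K'_0}$ for all $g \in G(F)$. So the simple $B$-subquotients of $\mathbf T^{K_0}$ are the non-zero $\tau^{K_0}$.

For each simple $B$-module $X$, choose a primitive idempotent $e_X$ with $e_XX \neq 0$. Any idempotent $e \in B$ is an orthogonal sum of conjugates of the $e_X$, in which $e_X$ occurs $\dim eX$ times. Hence
$$
\tr(e\theta \,|\, L_0) = \sum_X \dim(eX)\, \tr(\theta \,|\, e_XL_0).
$$
If $X$ does not occur in $\mathbf T^{K_0}$, then $e_XL_0 \otimes k$ has no Tate cohomology. In that case $e_XL_0$ is free over $\mathcal O[\theta]$, and $\theta$ has trace zero on it. For $X = \tau^{K_0}$ put $d_\tau = \tr(\theta \,|\, e_XL_0)$.

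The element $j$ acts on $L^{K'}$ with order prime to $\ell$. The projectors from $L_0$ onto its eigenspaces are idempotents of $B$. Applying the formula to each of them gives the lemma.
\end{proof}

\subsection{Computation of the pairing}

Fix $\sigma \in {\rm Gal}(\Ql/\mathbb Q_\ell)$ lifting the $\ell$-th power map of $k$. We use Feng's theorem (\cite{Fe}, Theorem 1.3.1) in the case of base change: if $\Pi_0$ is an irreducible $\theta$-stable representation of $G(E)$ over $k$, and $\tau$ is an irreducible subquotient of its Tate cohomology, then the parameter of the Frobenius twist $\Pi_0^\sigma$ is the semisimplification of $\psi_\tau|_{W_E}$.

The module $L \otimes k$ has finite length (\cite{Vi}, II.5.11), and its $R^+(F)$-composition factors induced from $R(F)$ have no Tate cohomology. So for every irreducible subquotient $\tau$ of $\mathbf T$,
\begin{equation} \label{feng}
\overline{\psi}_{\Pi^\sigma} = (\psi_\tau|_{W_E})^{\rm ss}.
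\end{equation}

\begin{prop} \label{key}
Let $\pi$ and $\Pi$ be integral, with $(\Pi,\pi) \neq 0$.

\noindent {\rm (i)} If $\pi$ or $\Pi$ is supercuspidal, then $\overline{\psi}_\Pi$ is the semisimplification of $\overline{\psi}_\pi|_{W_E}$.

\noindent {\rm (ii)} If both are supercuspidal, then $\Theta_\Pi(\delta\theta) = \zeta\,\Theta_\pi(\delta^\ell)$ on the elliptic set, for a constant $\zeta \in \pm\mu_\ell$.
\end{prop}

\begin{proof}
An elliptic $\delta$ is $\ell$-regular, and $\Theta_\pi(\delta)$ is its trace on the invariants of a small open subgroup. So $\Theta_\pi(\delta^\ell) = \Theta_{\pi'}(\delta)$, where $\pi' = \pi^\sigma$.

We use the Schneider--Stuhler resolution of $\pi'$ \cite{SS}. Its terms are compactly induced from representations $\rho_x$ of the stabilizers $J_x \subset \mathsf G$, where $x$ runs over the orbits of facets in the building. Here $\rho_x$ is the space of invariants in $\pi'$ of a deep pro-$p$ subgroup, twisted by the orientation character. The Euler--Poincar\'e function
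$$
\sum_x (-1)^{\dim x}\, {\rm vol}(J_x)^{-1}\, \tr\,\rho_x(g^{-1})\, 1_{J_x}(g)
$$
has orbital integrals $\overline{\Theta_{\pi'}}$ on the elliptic set and zero at the other regular elements (\cite{SS}, III.4). By Lemma \ref{tori}, this remains true after we multiply it by the characteristic function of the $\ell$-regular set.

For each $x$ choose a $\theta$-stable pro-$p$ open subgroup $K'_x \subset G(E)$ normalized by $J_x$, so small that $K_x = K'_x \cap G(F)$ acts trivially on $\rho_x$. The Weyl integration formula and Lemma \ref{descent} give
\begin{equation} \label{EP}
(\Pi,\pi) = \sum_x \frac{(-1)^{\dim x}}{|J_x/K_x|} \sum_{j} \tr\,\rho_x(j^{-1})\; \tr(j\theta \,|\, \Pi^{K'_x}),
\end{equation}
where $j$ runs over the $\ell$-regular elements of $J_x/K_x$. This is a finite sum, so the pairing commutes with automorphisms of the coefficient field.

\smallskip

Part (i). Insert Lemma \ref{decomp} into (\ref{EP}), with $K'_0$ contained in every $K'_x$. Let $\overline{\rho}_x$ be the reduction of $\rho_x$ coming from a lattice in $\pi'$. Either that lattice is cuspidal or every $\tau$ is. By Lemma \ref{projective}, either $\overline{\rho}_x$ or $\tau^{K_x}$ is a projective, hence also injective, $k[J_x/K_x]$-module. The inner product of their Brauer characters is then $\dim {\rm Hom}_{J_x}(\overline{\rho}_x,\tau)$, and the higher Ext groups between them vanish. The resolution remains exact over $k$ \cite{MS}. Therefore
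$$
(\Pi,\pi) = \sum_\tau d_\tau \sum_i (-1)^i \dim {\rm Ext}^i_{\mathsf G}(\overline{\pi}',\tau).
$$
So one of these Ext groups is non-zero. Excursion operators are central, so $\psi_\tau = \overline{\psi}_{\pi'}$ for the corresponding $\tau$. By (\ref{feng}), the conclusion of (i) holds for the pair $\Pi^\sigma$, $\pi^\sigma$. Applying this to the conjugates of $\Pi$ and $\pi$ by $\sigma^{-1}$, whose pairing is also non-zero, we obtain (i).

\smallskip

Part (ii). By Lemma \ref{projective}, $\tr\,\rho_x$ vanishes off the $\ell$-regular elements, so in (\ref{EP}) we may sum over all $j$. Thus
$$
(\Pi,\pi) = \sum_x (-1)^{\dim x}\, \tr\big(\theta \,|\, {\rm Hom}_{J_x}(\rho_x,\Pi^{K'_x})\big) \in \mathbb Z[\mu_\ell].
$$
By Lemma \ref{classes}, $(\Pi,\pi)$ is an inner product of two unit vectors. The same is true of each Galois conjugate of this number, since supercuspidality is preserved by automorphisms of the coefficients. So $(\Pi,\pi)$ is a non-zero algebraic integer all of whose conjugates have absolute value at most $1$. By Kronecker's theorem it is a root of unity. Equality in the Cauchy--Schwarz inequality now gives (ii).
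\end{proof}

\subsection{End of proof}

We prove Theorem \ref{thmB}(b) first. Let $\psi_\pi$ be supercuspidal. By Lemma \ref{classes} and the density of $D_{\rm ell}(R\theta)$, some constituent $\Pi$ of an element of that space has $(\Pi,\pi) \neq 0$. Both representations are integral by Lemma \ref{integral}. Proposition \ref{key}(i) and Lemma \ref{rigid} show that $\psi_\Pi = \psi_\pi|_{W_E}$, and that this parameter is supercuspidal. So $\Pi$ is supercuspidal. Proposition \ref{key}(ii) gives the character identity, once we twist the extension of $\Pi$ by a character of $\langle\theta\rangle$. Uniqueness follows from orthogonality.

Conversely, let $\Pi$ be $\theta$-stable with supercuspidal parameter. Its character on $A(E)$ is $\theta$-invariant, hence of the form $\omega \circ N_{E/F}$. The density of $D_{\rm ell}(G)$ provides an integral $\pi$ with $(\Pi,\pi) \neq 0$, and the same argument applies.

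\medskip

For (a), by Proposition \ref{quoted}(i) it is enough to show that
\begin{equation} \label{goal}
\BC(\Theta)(z*\phi) = \Theta(b(z)*f)
\end{equation}
for $\Theta = i^G_M\Theta_M$, with $\Theta_M \in D_{\rm ell}(M)$ stable. If $M \neq G$, no constituent on either side has a supercuspidal parameter, and both sides vanish.

Let $M = G$. By Proposition \ref{elliptic}(i) with $r = 1$, we may assume that all constituents of $\Theta$ have the same parameter $\psi_0$. Put $\Xi = \BC(\Theta)$, and suppose $\Xi_\psi \neq 0$. By orthogonality,
$$
\langle \Xi_\psi, \Xi\rangle = \langle \Xi_\psi,\Xi_\psi\rangle \neq 0.
$$
Since $\Xi(\delta\theta) = \Theta(\delta^\ell)$, Lemma \ref{classes} shows that $(\Pi,\pi) \neq 0$ for some constituents $\Pi$ of $\Xi_\psi$ and $\pi$ of $\Theta$. These are integral by Lemma \ref{integral}.

If $\psi$ or $\psi_0$ is supercuspidal, then $\psi = \psi_0|_{W_E}$ by Proposition \ref{key}(i) and Lemma \ref{rigid}. If neither is, then $z$ vanishes at both $\psi$ and $\psi_0|_{W_E}$. In either case $z(\psi) = b(z)(\psi_0)$. By (\ref{z_action}),
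$$
\Xi(z*\phi) = b(z)(\psi_0)\,\Xi(\phi) = b(z)(\psi_0)\,\Theta(f),
$$
which is (\ref{goal}). \qed

\begin{thebibliography}{MW18}
\small

\bibitem[Ar93]{Ar93} J. Arthur, {\em On elliptic tempered characters}, Acta Math. 171 (1993).

\bibitem[Ar96]{Ar96} J. Arthur, {\em On local character relations}, Selecta Math. 2 (1996).

\bibitem[AC]{AC} J. Arthur, L. Clozel, {\em Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem[BH]{BH} A. Borel, G. Harder, {\em Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).

\bibitem[Ca]{Ca} J. W. S. Cassels, {\em An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem[Cl87]{Cl87} L. Clozel, {\em Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987).

\bibitem[Cl90]{Cl90} L. Clozel, {\em The fundamental lemma for stable base change}, Duke Math. J. 61 (1990).

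\bibitem[Co]{Co} S. Cotner, {\em Modular functoriality for finite groups}, arXiv:2609.17060.

\bibitem[CF]{CF} S. Cotner, T. Feng, {\em Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem[FS]{FS} L. Fargues, P. Scholze, {\em Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fe]{Fe} T. Feng, {\em Modular functoriality in the local Langlands correspondence}, arXiv:2312.12542, revised version of 2026.

\bibitem[Fu]{Fu} C. Fu, {\em Stability of elliptic Harish-Chandra characters}, preprint.

\bibitem[Gl]{Gl} G. Glauberman, {\em Correspondences of characters for relatively prime operator groups}, Canad. J. Math. 20 (1968).

\bibitem[H09]{H09} T. Haines, {\em The base change fundamental lemma for central elements in parahoric Hecke algebras}, Duke Math. J. 149 (2009).

\bibitem[H12]{H12} T. Haines, {\em Base change for Bernstein centers of depth zero principal series blocks}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

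\bibitem[H14]{H14} T. Haines, {\em The stable Bernstein center and test functions for Shimura varieties}, arXiv:1304.6293.

\bibitem[Han]{Han} D. Hansen, {\em Excursion operators and the stable Bernstein center}, 2026.

\bibitem[HKW]{HKW} D. Hansen, T. Kaletha, J. Weinstein, {\em On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi 10 (2022).

\bibitem[Ji]{Ji} W. Jiang, {\em Base change fundamental lemma for central elements in depth-zero Hecke algebras over local function fields}, arXiv:2607.10073.

\bibitem[KV]{KV} D. Kazhdan, Y. Varshavsky, {\em Endoscopic decomposition of elliptic Fargues--Scholze $L$-packets}, preprint.

\bibitem[Ko82]{Ko82} R. Kottwitz, {\em Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).

\bibitem[Ko85]{Ko85} R. Kottwitz, {\em Isocrystals with additional structure}, Compositio Math. 56 (1985).

\bibitem[KR]{KR} R. Kottwitz, J. Rogawski, {\em The distributions in the invariant trace formula are supported on characters}, Canad. J. Math. 52 (2000).

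\bibitem[Lab90]{Lab90} J.-P. Labesse, {\em Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. 61 (1990).

\bibitem[Lab99]{Lab99} J.-P. Labesse, {\em Cohomologie, stabilisation et changement de base}, Ast\'erisque 257 (1999).

\bibitem[Li]{Li} S. Li, {\em Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.

\bibitem[MS]{MS} R. Meyer, M. Solleveld, {\em Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[MW16]{MW16} C. M\oe glin, J.-L. Waldspurger, {\em Stabilisation de la formule des traces tordue}, Progr. Math. 316, 317, 2016.

\bibitem[MW18]{MW18} C. M\oe glin, J.-L. Waldspurger, {\em La formule des traces locale tordue}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem[Pu]{Pu} L. Puig, {\em Pointed groups and construction of characters}, Math. Z. 176 (1981).

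\bibitem[Sau]{Sau} F. Sauvageot, {\em Principe de densit\'e pour les groupes r\'eductifs}, Compositio Math. 108 (1997).

\bibitem[SS]{SS} P. Schneider, U. Stuhler, {\em Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Sch]{Sch} P. Scholze, {\em Geometrization of the local Langlands correspondence, motivically}, preprint, 2025.

\bibitem[SpSt]{SpSt} T. A. Springer, R. Steinberg, {\em Conjugacy classes}, in Lecture Notes in Math. 131, 1970.

\bibitem[TV]{TV} D. Treumann, A. Venkatesh, {\em Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).

\bibitem[Vi]{Vi} M.-F. Vign\'eras, {\em Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l \neq p$}, Progr. Math. 137, 1996.

\end{thebibliography}

\end{document}
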